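\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\wh{\widehat}
\def\ol{\overline}
\def\me{\mathcal{E}}
\def\mj{\mathcal{J}}
\def\mg{\mathcal{G}}
\def\mi{\mathcal{I}}
\def\dd{\mathsf{d}}
\def\bk{\bar\kappa}
\DeclareMathOperator{\dv}{div}

\title[Nonlocal convection-diffusion for all exponents]{An interaction estimate and the long time behaviour of a nonlocal convection-diffusion equation for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a bilinear estimate for nonlocal conservation laws and apply it to the equation $u_t=J\ast u-u+G\ast|u|^{q-1}u-|u|^{q-1}u$ in $\rr^d$. For every $q>1$ we obtain the $L^\infty$ decay of the solutions, and a necessary and sufficient condition on $G$ for their convergence to the source solution of the corresponding local equation. This covers the subcritical range $1<q<1+1/d$, left open by Ignat, Ignat and Stancu-Dumitru, in all dimensions and for data of any sign.
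\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove an estimate that yields decay and compactness for nonlocal equations in which convection dominates diffusion. We use it to describe the long time behaviour of the solutions of
\begin{equation}\label{cd}
\left\{
\begin{array}{ll}
u_t=J\ast u-u+G\ast f(u)-f(u),& x\in \rr^d,\ t>0,\\[6pt]
u(0)=\varphi,
\end{array}
\right.
\end{equation}
where $f(u)=|u|^{q-1}u$ and $q>1$. The kernels $J$ and $G$ are nonnegative functions, and throughout the paper they satisfy

\smallskip
(H0) $\int_{\rr^d}J=\int_{\rr^d}G=1$,

\smallskip
(H1) $J\in L^1(\rr^d,1+|z|^2)$ and $G\in L^1(\rr^d,1+|z|)$,

\smallskip
(H2) $J(z)=J(-z)$.

\smallskip
The model is due to Ignat and Rossi \cite{IR}. Ignat, Ignat and Stancu-Dumitru \cite[Th.~1.2]{IIS} found its asymptotic profile in $L^p(\rr^d)$, $p<\infty$, when $q\geq 1+1/d$. They left open the range $1<q<1+1/d$ and, for all $q$, the decay in $L^\infty(\rr^d)$. Their proof rests on a nonlocal Aubin--Lions--Simon lemma \cite[Th.~1.1]{IIS}, which draws compactness from the Dirichlet form of $J$. Under the subcritical scaling this form degenerates in the direction of the convection, so compactness has to come from the nonlinearity.

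Let us recall how this happens for a local conservation law on the line. If $(\rho_1,F_1)$ and $(\rho_2,F_2)$ are two entropy--flux pairs, then $\rho_1F_2-F_1\rho_2$ is weakly continuous \cite{Tartar}. Its integral can be estimated by Varadhan's interaction identity, and Golse and Perthame \cite{GP} obtained regularity by applying that identity to finite differences. Our tool is an estimate of this kind for nonlocal operators in $\rr^d$.

For $K\in\{J,G\}$ we write
\[
L_Kw=K\ast w-w,\qquad \me_K(w)=\frac12\iint K(x-y)(w(x)-w(y))^2dxdy.
\]
We set $\wh w(\xi)=\int e^{-ix\cdot\xi}w(x)dx$, $\|\cdot\|_p=\|\cdot\|_{L^p(\rr^d)}$ and
\[
A=\frac12\int_{\rr^d} J(z)\,z\otimes z\,dz,\qquad B=\int_{\rr^d} G(z)z\,dz,\qquad \omega(\xi)=\int_{\rr^d} G(z)\sin(z\cdot\xi)\,dz .
\]
The matrix $A$ is positive definite, $\omega\in C^1(\rr^d)$ and $\nabla\omega(0)=B$. If $B\neq0$ we choose orthonormal coordinates $x=(x_1,x')$ with $B=|B|e_1$, and we fix $r\in(0,1]$ such that
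\begin{equation}\label{mono}
\partial_1\omega(\xi)\geq |B|/2\quad\text{for }|\xi|\leq r .
\end{equation}
If $B=0$ we take $r=1$.

\begin{theorem}\label{tool}
Let $a,T,M>0$. For $i=1,2$ let $\rho_i,F_i\in C([0,T],L^1(\rr^d)\cap L^2(\rr^d))$ be real-valued and satisfy
\begin{equation}\label{hyp.1}
\partial_t\rho_i=L_J\rho_i+aL_GF_i-\mu_i,\qquad \|\mu_i\|_{L^1((0,T)\times\rr^d)}\leq M .
\end{equation}
Assume that, for each $w\in\{\rho_1,\rho_2,F_1,F_2\}$,
\begin{equation}\label{hyp.2}
\sup_t\|w(t)\|_1\leq M,\qquad \sup_t\|w(t)\|_2^2\leq M,\qquad \int_0^T\big(\me_J(w)+a\me_G(w)\big)dt\leq M .
\end{equation}
For $\tau\geq1$ and $N\geq1$ put
\[
V=\frac{\tau^{-d/2}}{1+a|B|\tau^{1/2}},\qquad Z_N=\big\{\xi:\ |\xi|\leq r\tau^{-1/2},\ a\tau|\omega(\xi)|\leq N\big\}.
\]
Then, with $C=C(d,J,G)$, we have $|Z_N|\leq CNV$ and
\begin{equation}\label{interaction}
\Big|\int_0^T\!\!\int_{\rr^d}(\rho_1F_2-F_1\rho_2)\Big|\leq\int_0^T\!\!\int_{Z_N}\big(|\wh\rho_1\wh F_2|+|\wh F_1\wh\rho_2|\big)+C\tau M\Big(1+\sqrt{\frac{MV}{N}}\,\Big).
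\end{equation}
\end{theorem}

We now return to \eqref{cd}. For $\varphi\in L^1(\rr^d)\cap L^\infty(\rr^d)$ there is a unique global solution, and it conserves the mass $m=\int\varphi$ (see \cite{IR,IIS} and Section \ref{tools}). We say that we are in the \emph{convective case} if $B\neq0$ and $1<q<1+1/d$. Let $\Pi$ be the orthogonal projection onto $B^\perp$, so that $\Pi=I$ if $B=0$. We define
\[
(\gamma,P)=
\begin{cases}
\big(\frac{d+1}{2q},\,\Pi\big)&\text{in the convective case},\\[4pt]
\big(\frac d2,\,I\big)&\text{otherwise},
\end{cases}
\qquad
\alpha=\begin{cases}1,& q\leq1+\frac1d,\\[4pt] 0,&q>1+\frac1d,\end{cases}
\]
and
\[
\kappa=1-\gamma(q-1),\qquad \beta=\gamma-\frac{d-1}2,\qquad D_\la=\la^{1/2}\,\Pi+\la^{\beta}(I-\Pi).
\]
In the convective case $\gamma>d/2$ and $\kappa=\beta\in(1/2,1)$. Otherwise $\beta=1/2$. In all cases $\det D_\la=\la^\gamma$, and $\kappa>1/2$ exactly when $q<1+1/d$.

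The first consequence of Theorem \ref{tool} is the decay of the solutions.

\begin{theorem}\label{decay}
Let $q>1$ and $\varphi\in L^1(\rr^d)\cap L^\infty(\rr^d)$. There is a constant $C$, depending only on $d,q,J,G,\|\varphi\|_1$ and $\|\varphi\|_\infty$, such that the solution of \eqref{cd} satisfies
\[
\|u(t)\|_p\leq C(1+t)^{-\gamma(1-\frac1p)},\qquad t\geq0,\quad 1\leq p\leq\infty .
\]
\end{theorem}

The estimate known from \cite{IR} has $p<\infty$ and $d/2$ in place of $\gamma$. The asymptotic profile is the source solution $U_m$ of
\begin{equation}\label{limit}
U_t+\alpha B\cdot\nabla f(U)=\dv(PAP\,\nabla U),\qquad U(0)=m\delta_0 .
\end{equation}
For $m\geq0$ this is the unique nonnegative entropy solution, as defined in Section \ref{prelim}, and $U_{-m}=-U_m$. It is self-similar: $U_m(t,x)=t^{-\gamma}U_m(1,D_t^{-1}x)$. Our main result reads as follows.

\begin{theorem}\label{asimp}
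Let $d\geq1$, $q>1$, and let $u$ be the solution of \eqref{cd} with datum $\varphi\in L^1(\rr^d)\cap L^\infty(\rr^d)$ of mass $m$. Consider the condition
\begin{equation}\label{T}\tag{T}
\lim_{R\to\infty}R^{2\kappa}\int_{|\Pi z|>R}G(z)\,dz=0 .
\end{equation}

1. If \eqref{T} holds, then
\begin{equation}\label{lim.t}
\lim_{t\to\infty}t^{\gamma(1-\frac1p)}\|u(t)-U_m(t)\|_p=0,\qquad 1\leq p<\infty .
\end{equation}
Outside the convective case the same is true for $p=\infty$.

2. Conversely, if \eqref{lim.t} holds with $p=1$ for one datum with $m\neq0$, then \eqref{T} holds.
\end{theorem}

Condition \eqref{T} follows from (H1) when $q\geq1+1/d$, and it is empty when $d=1$ and $B\neq0$. It holds for all $q$ and $d$ if $G$ has a second moment. If $d\geq2$ and $G(z)$ is comparable to $|z|^{-d-s}$ at infinity, $s>1$, it means that $s>2\kappa$. Under \eqref{T} the rates of Theorem \ref{decay} are attained whenever $m\neq0$. We do not identify the profile when \eqref{T} fails.

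Thus Theorem \ref{asimp} extends \cite[Th.~1.2]{IIS} to all $q>1$. In the range $q\geq1+1/d$ of that theorem it adds uniform convergence and removes the assumption that $J$ be positive near the origin. In \cite{IIS} the limit diffusion is written with a scalar coefficient. For $d\geq2$ the matrix $A$ is needed; it equals $\frac1{2d}\big(\int J|z|^2\big)I$ for radial $J$.

Let us describe the profile. If $q>1+1/d$ or $B=0$ it is a Gaussian, and if $q=1+1/d$ and $B\neq 0$ it solves a viscous conservation law. In the convective case \eqref{limit} has no diffusion along $B$. For $d=1$ and $B,m>0$ it is then the N-wave
\[
U_m(t,x)=\Big(\frac{x}{qBt}\Big)^{\frac1{q-1}}\mathbf 1_{\{0<x<c\,t^{1/q}\}},
\]
with $c$ determined by $m$. This function has a jump, while solutions of \eqref{cd} with continuous data remain continuous. So $p=\infty$ cannot be allowed in general in the convective case.

For the local equation $u_t=\Delta u-B\cdot\nabla f(u)$ the three regimes were found by Escobedo and Zuazua \cite{EZ} and by Escobedo, V\'azquez and Zuazua \cite{EVZ1,EVZ2}. Carpio \cite{Carpio} treated solutions that change sign. Since \cite{IIS}, the subcritical regime has been studied for nonlocal diffusion combined with \emph{local} convection. The closest results are those of Cazacu, Ignat and Pazoto \cite{CIP} for $L_J$ on the line, of Ignat and Stan \cite{IS} for the fractional Laplacian on the line, and of Endal, Ignat and Quir\'os \cite{EIQ1} for stable operators in $\rr^d$. Non-integrable data for the local equation are considered in \cite{DIQ}.

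For \emph{nonlocal} convection, a related one-dimensional model is analysed in \cite{II} at the critical exponent and for small data. That paper points out that Oleinik type estimates, which are central in \cite{EVZ1,CIP,IS}, are not known when the convection is nonlocal. We do not use such an estimate. We know of no earlier result on the profile of \eqref{cd} in the convective case.

Several ingredients of our proofs come from the local theory. Splitting frequencies according to the size of a symbol is the method of averaging lemmas \cite{LPT}. Serre and Silvestre \cite{SS} derived $L^\infty$ decay for conservation laws from a space-time estimate by a De Giorgi iteration, and we follow that strategy. Compensated compactness has been applied to a different class of nonlocal conservation laws in \cite{CDH}. The rescaling scheme is the four step method, as in \cite{IIS}, and the uniqueness argument for $U_m$ is that of \cite{EVZ2,EIQ2}.

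Section \ref{tools} contains the proofs of Theorems \ref{tool} and \ref{decay}. Theorem \ref{asimp} is proved in Section \ref{main}.

\section{Compactness and Decay Tools}\label{tools}

We begin with the interaction estimate. Write $1-\wh J=j$ and $1-\wh G=g+i\omega$, where $j,g\geq0$. By Plancherel's identity,
\[
\me_J(w)=(2\pi)^{-d}\int j|\wh w|^2d\xi,\qquad \me_G(w)=(2\pi)^{-d}\int g|\wh w|^2d\xi .
\]
The function $j$ is continuous, positive for $\xi\neq0$, tends to $1$ at infinity, and equals $A\xi\cdot\xi+o(|\xi|^2)$ near the origin. Hence
\begin{equation}\label{j.low}
j(\xi)\geq c\min\{1,|\xi|^2\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{tool}]
{\bf Step I. The set $Z_N$.} Clearly $|Z_N|\leq C\tau^{-d/2}$. If $B\neq0$, then by \eqref{mono} each line parallel to $e_1$ meets $Z_N$ in a set of length at most $4N/(a\tau|B|)$. So we also have $|Z_N|\leq CN\tau^{-(d+1)/2}/(a|B|)$. The two bounds give $|Z_N|\leq CNV$ for all $N\geq1$.

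Let $E=\{|\xi|\leq r\tau^{-1/2}\}\setminus Z_N$ and $K=\mathbf 1_E/(ia\omega)$. Then
\begin{equation}\label{K}
\|K\|_\infty\leq\tau,\qquad \|K\|_2^2\leq\sum_{n\geq0}\frac{\tau^2}{(2^nN)^2}\,|Z_{2^{n+1}N}|\leq\frac{C\tau^2V}{N}.
\end{equation}

{\bf Step II. The frequencies outside $Z_N$.} Put $X=\wh\rho_1\ol{\wh F_2}-\wh F_1\ol{\wh\rho_2}$. The left hand side of \eqref{interaction} equals $(2\pi)^{-d}|\iint X\,d\xi dt|$, and the set $Z_N$ gives the first term on the right. For $|\xi|>r\tau^{-1/2}$ we have $1\leq C\tau j(\xi)$ by \eqref{j.low}. By \eqref{hyp.2} this region contributes at most $C\tau M$.

It remains to integrate over $E$. For each $\xi$ the function $\wh\rho_i$ is absolutely continuous in time, with $\partial_t\wh\rho_i=-j\wh\rho_i-a(1-\wh G)\wh F_i-\wh\mu_i$. Therefore
\[
ia\omega X=\Big[2j\wh\rho_1\ol{\wh\rho_2}+ag\big(\wh F_1\ol{\wh\rho_2}+\wh\rho_1\ol{\wh F_2}\big)\Big]+\Big[\partial_t\big(\wh\rho_1\ol{\wh\rho_2}\big)+\wh\mu_1\ol{\wh\rho_2}+\wh\rho_1\ol{\wh\mu_2}\Big].
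\]
We multiply by $K$ and integrate over $(0,T)\times\rr^d$. By the Cauchy--Schwarz inequality and \eqref{hyp.2}, the first bracket contributes at most $C\|K\|_\infty M$. The second one gives two boundary terms, at $t=0$ and $t=T$, and two terms containing $\mu_i$. To each of them we apply
\[
\int|K\,\wh w_1\wh w_2|\,d\xi\leq C\|K\|_2\|w_1\|_1\|w_2\|_2,
\]
and find that their sum is at most $C\|K\|_2M^{3/2}$. Now \eqref{interaction} follows from \eqref{K}.
\end{proof}

We next recall the basic properties of \eqref{cd}. It is an ordinary differential equation in $L^1(\rr^d)\cap L^\infty(\rr^d)$ with a locally Lipschitz right hand side. If $\tilde u$ is another solution or a constant, then, since $f$ is increasing,
\[
\partial_t(u-\tilde u)_+\leq L_J(u-\tilde u)_++L_G(f(u)-f(\tilde u))_+ .
\]
Also, $-u$ is a solution. Integrating in $x$ we see that $\|(u-\tilde u)_+(t)\|_1$, when finite, and $\|u(t)\|_\infty$ are nonincreasing. So solutions are global, and the flow preserves order and mass and is a contraction in $L^1(\rr^d)$.

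If $u\geq0$ and $\|u(t_0)\|_\infty\leq H$, then $v(t)=u(t_0+t)/H$ satisfies
\begin{equation}\label{eq.v}
v_t=L_Jv+aL_Gf(v),\qquad 0\leq v\leq1,\qquad a=H^{q-1}.
\end{equation}
Let $\sigma=(d+1)/2$ in the convective case and $\sigma=d/2$ otherwise. With this value of $a$, the quantity $V$ of Theorem \ref{tool} obeys
\begin{equation}\label{V}
V\leq CH\big(H^{1/\gamma}\tau\big)^{-\sigma}.
\end{equation}

Let $\eta$ be convex with $\eta(0)=0$, let $\eta'$ be its left derivative, and let $Q(\theta)=\int_0^\theta\eta'f'$. Multiplying \eqref{eq.v} by $\eta'(v)$ we obtain, almost everywhere,
\begin{equation}\label{entropy}
\partial_t\eta(v)=L_J\eta(v)+aL_GQ(v)-\mu_\eta,
\end{equation}
where
\begin{equation}\label{mu}
\mu_\eta(t,x)=\int_{\rr^d}\int_{v(t,x)}^{v(t,x-z)}\big(\eta'(\theta)-\eta'(v(t,x))\big)\big(J(z)+aG(z)f'(\theta)\big)\,d\theta dz\geq0 .
\end{equation}

\begin{lemma}\label{pairs}
Let $v$ be as in \eqref{eq.v} and $0<k<1$. Let $\eta$ be convex, with $\eta=0$ on $[0,k]$ and $0\leq\eta'\leq1$ on $[0,1]$. Then $\|\eta(v(t))\|_1$ is nonincreasing. For every $T>0$ the pair $(\eta(v),Q(v))$ satisfies \eqref{hyp.1} and \eqref{hyp.2} with $M=q^2k^{1-q}\|(v(0)-k)_+\|_1$.
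\end{lemma}

\begin{proof}
Let $w=(v-k)_+$. Integration of \eqref{entropy} shows that $\|\eta(v)\|_1$ is nonincreasing and that $\iint\mu_\eta\leq\|\eta(v(0))\|_1\leq\|w(0)\|_1$. In particular $\|w(t)\|_2^2\leq\|w(t)\|_1\leq\|w(0)\|_1$.

For the entropy $\frac12(\theta-k)_+^2$ we keep in \eqref{mu} only the values $\theta\geq k$, where $f'(\theta)\geq k^{q-1}$. This gives
\[
\int_0^T\big(\me_J(w)+ak^{q-1}\me_G(w)\big)dt\leq\|w(0)\|_1 .
\]
Finally, $\eta(v)$ and $Q(v)$ are $q$-Lipschitz functions of $w$ that vanish at $w=0$, so they inherit these bounds with a factor of at most $q^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
By interpolation it suffices to take $p=\infty$. By comparison with the data $\pm|\varphi|$ we may assume $\varphi\geq0$. We claim that, for $t_0\geq0$ and $0<H\leq\|\varphi\|_\infty$,
\begin{equation}\label{claim}
\|u(t_0)\|_\infty\leq H\quad\Longrightarrow\quad\|u(t_0+CH^{-1/\gamma})\|_\infty\leq\tfrac{15}{16}H .
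\end{equation}
Applying this successively with $H_n=(15/16)^n\|\varphi\|_\infty$ and summing a geometric series, we get $\|u(t)\|_\infty\leq H_n$ for $t\geq CH_n^{-1/\gamma}$, which is the theorem. To prove \eqref{claim}, let $v$ be as in \eqref{eq.v}.

\medskip
{\bf Step I. From one level to the next.} Let $1/2\leq k<l<1$ and $1\leq\tau\leq T$, and suppose that $\|(v(t)-k)_+\|_1\leq Y$. We show that
\begin{equation}\label{level}
\|(v(t+T)-l)_+\|_1\leq\frac{C_1Y}{(l-k)^2}\Big(VY+\frac\tau T\Big),\qquad C_1=C_1(d,q,J,G)\geq1 .
\end{equation}
We apply Theorem \ref{tool} on $(t,t+T)$ with $N=1$ and
\[
\rho_1=(v-k)_+,\quad F_1=(v^q-k^q)_+,\qquad\rho_2=(v-l)_+,\quad F_2=(v^q-l^q)_+ .
\]
By Lemma \ref{pairs} we can take $M=CY$. The function $\rho_1F_2-F_1\rho_2$ vanishes where $v\leq l$. Where $v>l$, the mean value theorem for second divided differences gives $\theta\in(1/2,1)$ such that
\[
\rho_1F_2-F_1\rho_2=\tfrac12f''(\theta)(v-k)(v-l)(l-k)\geq c(l-k)^2\rho_2 .
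\]
The Fourier transforms in \eqref{interaction} are bounded by $M$, and $\|\rho_2\|_1$ is nonincreasing. Hence
\[
(l-k)^2\,T\,\|\rho_2(t+T)\|_1\leq CTVY^2+C\tau Y\big(1+\sqrt{VY}\big).
\]
Since $\tau\sqrt{VY}\leq\tau+TVY$, this proves \eqref{level}.

\medskip
{\bf Step II. Iteration.} Put $k_0=1/2$, $h_n=\frac1{8(n+1)^2}$ and $k_{n+1}=k_n+h_n$, so that $k_n<3/4$. Put also
\[
Y_n=\frac{2^{-n}\|\varphi\|_1}{H},\qquad\tau_n=1+\Lambda H^{-1/\gamma}\big(2^{-n}h_n^{-2}\big)^{1/\sigma},\qquad T_n=4C_1h_n^{-2}\tau_n .
\]
By \eqref{V} we can fix $\Lambda$, independent of $n$ and $H$, such that $C_1h_n^{-2}VY_n\leq1/4$ when $\tau=\tau_n$. Then \eqref{level} gives, by induction,
\[
\|(v(s_n)-k_n)_+\|_1\leq Y_n,\qquad s_n:=\sum_{i<n}T_i\leq C\big(n^5+H^{-1/\gamma}\big).
\]
Given $\eps>0$, we have $Y_n\leq\eps$ for some $n\leq C_\eps\log(2+1/H)$. Since $H\leq\|\varphi\|_\infty$, this $n$ satisfies $n^5\leq C_\eps H^{-1/\gamma}$. So $w=(v-3/4)_+$ satisfies
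\begin{equation}\label{small}
\|w(t)\|_1\leq\eps\quad\text{for }t\geq t_\eps:=C_\eps H^{-1/\gamma}.
\end{equation}

\medskip
{\bf Step III. The uniform bound.} Let $\mathcal K=J+q\|\varphi\|_\infty^{q-1}G$. Choose $L$ with $\|(\mathcal K-L)_+\|_1\leq1/2$ and take $\eps=1/(32L)$. By \eqref{entropy}, \eqref{small} and $0\leq w\leq1/4$,
\[
w_t+w\leq\mathcal K\ast w\leq L\|w\|_1+\tfrac12\|w\|_\infty\leq\tfrac5{32},\qquad t\geq t_\eps .
\]
Hence $w(t_\eps+3)\leq\frac14e^{-3}+\frac5{32}\leq\frac3{16}$, that is, $v(t_\eps+3)\leq\frac{15}{16}$. As $3\leq CH^{-1/\gamma}$, claim \eqref{claim} follows.
\end{proof}

\section{Proof of Theorem \ref{asimp}}\label{main}

We first collect some facts on the rescaled operators, on the linear semigroup and on the limit problem. Constants $C$ may depend on $d,q,J,G$ and $\varphi$, but not on the scaling parameter $\la\geq1$.

\subsection{Preliminaries}\label{prelim}
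Let $\bk=\max\{\kappa,1/2\}\in[1/2,1)$. Condition \eqref{T} implies
\begin{equation}\label{Theta}
\Theta(R):=\int_{\rr^d}G(z)\min\Big\{\frac{|\Pi z|^2}{R^2},\frac{|\Pi z|}R\Big\}dz=o(R^{-2\bk}),\qquad R\to\infty .
\end{equation}
If $\bk=1/2$ this follows from (H1) by dominated convergence. If $1<2\kappa<2$, let $e(R)=R^{2\kappa}\int_{|\Pi z|>R}G$. This function is bounded and tends to zero, and
\[
R^{2\kappa}\Theta(R)=2\int_0^1\theta^{1-2\kappa}e(R\theta)d\theta+\int_1^\infty\theta^{-2\kappa}e(R\theta)d\theta\to0 .
\]

For $\psi\in C^2_b(\rr^d)$ we set $[\psi]=\|\nabla\psi\|_\infty+\|\nabla^2\psi\|_\infty$ and
\begin{align*}
\mj_\la\psi(x)&=\la\int J(z)\big(\psi(x+D_\la^{-1}z)-\psi(x)\big)dz,\\
\mg_\la\psi(x)&=\la^\kappa\int G(z)\big(\psi(x+D_\la^{-1}z)-\psi(x)\big)dz .
\end{align*}

\begin{lemma}\label{consist}
Assume \eqref{T}. Then $|\mj_\la\psi|\leq C[\psi]$ and $|\mg_\la\psi|\leq C\la^{\kappa-\bk}[\psi]$. As $\la\to\infty$ we have, pointwise,
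\[
\mj_\la\psi\to\dv(PAP\,\nabla\psi),\qquad\mg_\la\psi\to\alpha B\cdot\nabla\psi .
\]
\end{lemma}

\begin{proof}
The matrices $\la^{1/2}D_\la^{-1}$ have norm at most one and converge to $P$. So the assertions on $\mj_\la$ follow from Taylor's formula, (H1), (H2) and dominated convergence.

In $\mg_\la\psi$ we split the increment at the point $x+\la^{-1/2}\Pi z$. Since $\int G(z)\Pi z\,dz=\Pi B=0$, we may subtract the linear term from the first part, and \eqref{Theta} gives
\[
\la^\kappa\Big|\int G(z)\big(\psi(x+\la^{-1/2}\Pi z)-\psi(x)\big)dz\Big|\leq C\la^\kappa\Theta(\la^{1/2})[\psi]=o(\la^{\kappa-\bk})[\psi].
\]
If $B=0$ there is no second part. If $B\neq0$, then $\beta=\bk$ and the second part is
\[
\la^{\kappa-\bk}\int G(z)z_1\int_0^1\partial_1\psi\big(x+\la^{-1/2}\Pi z+\theta\la^{-\beta}z_1e_1\big)d\theta dz .
\]
It has the stated bound, and it converges to $\alpha|B|\partial_1\psi(x)$ because $\la^{\kappa-\bk}\to\alpha$.
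\end{proof}

The next lemma is used only for $p=\infty$. It is a standard type of estimate for compound Poisson laws, see \cite{SW}. Here $\|\cdot\|$ is the total variation norm, and $\pi_t=e^{-t}\sum_{n\geq0}t^nJ^{\ast n}/n!$ is the kernel of $e^{tL_J}$.

\begin{lemma}\label{kernel}
For $t>0$ we can write $\pi_t=E_t+R_t$, with $\|R_t\|\leq Ce^{-ct}$ and $\|\nabla^iE_t\|\leq C(1+t)^{-i/2}$ for $i=0,1,2$. If \eqref{T} holds and we are not in the convective case, then $\|L_G\pi_t\|\leq C(1+t)^{-\bk}$.
\end{lemma}

\begin{proof}
The convolution of $\min\{J,1\}$ with itself is continuous, and it is positive at the origin by (H2). So $J\ast J=\theta\nu+(1-\theta)\tilde\nu$, where $0<\theta<1$, $\nu$ is the uniform probability density on a small cube centred at the origin, and $\tilde\nu$ is a probability density.

Expanding the powers of $J\ast J$, we write $\pi_t$ as a mixture of measures of the form $\nu^{\ast\ell}\ast(\text{a probability measure})$. Here $n$ has the Poisson law of mean $t$ and, given $n$, the index $\ell$ has the binomial law with parameters $\lfloor n/2\rfloor$ and $\theta$. The mean of $2^{-\ell}$ equals that of $(1-\theta/2)^{\lfloor n/2\rfloor}$, which decays exponentially in $t$. By Markov's inequality, if $c$ is small and $k=\lceil ct\rceil$, the terms with $\ell<2k$ have total mass at most $Ce^{-ct}$. We call their sum $R_t$. Then $E_t$ is the convolution of $\nu^{\ast k}\ast\nu^{\ast k}$ with a measure of mass at most one.

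The function $\nu^{\ast k}$ is a product of even unimodal densities of one variable. Their maxima are at most $Ck^{-1/2}$, by Fourier inversion when $k\geq2$. Hence $\|\nabla\nu^{\ast k}\|\leq Ck^{-1/2}$, and the bounds on $E_t$ follow.

Finally $\|L_GE_t\|\leq\|\nabla E_t\|\int G|z|$, which suffices if $q\geq1+1/d$. If $B=0$, then
\[
\|L_GE_t\|\leq\int G(z)\|E_t(\cdot-z)-E_t+z\cdot\nabla E_t\|dz\leq C\Theta\big(\sqrt{1+t}\big),
\]
and we use \eqref{Theta}. In both cases $\|L_GR_t\|\leq2\|R_t\|$.
\end{proof}

We turn to the limit problem. A bounded function $U\in C([t_0,\infty),L^1(\rr^d))$ is an \emph{entropy solution} of the equation in \eqref{limit} if $P\nabla U\in L^2((t_0,T)\times\rr^d)$ for all $T$ and
\begin{equation}\label{ent.sol}
\partial_t\eta(U)+\alpha B\cdot\nabla Q(U)-\dv\big(PAP\,\nabla\eta(U)\big)\leq-\eta''(U)\,AP\nabla U\cdot P\nabla U
\end{equation}
in distributions, for all convex $\eta\in C^2(\rr)$, where $Q'=\eta'f'$. We use the following results of Chen and Perthame \cite{CP} and Chen and Karlsen \cite{CK}.
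\begin{itemize}
\item Each $w_0\in L^1(\rr^d)\cap L^\infty(\rr^d)$ is the initial value of a unique entropy solution $S_tw_0$, and $S_t$ is a contraction in $L^1(\rr^d)$.
\item If also $w_0\in BV(\rr^d)$, then $S_tw_0$ is the limit in $L^1(\rr^d)$, as $\eps\to0$, of the solutions of the equation with $PAP+\eps I$ in place of $PAP$.
\end{itemize}
A \emph{source solution} of mass $m\geq0$ is a function $U\geq0$ that is an entropy solution on $[t_0,\infty)$ for every $t_0>0$ and satisfies $\int U(t)\psi\to m\psi(0)$ as $t\to0$, for all $\psi\in C_b(\rr^d)$.

The following uniqueness argument comes from \cite{EVZ2}, in the form given in \cite{EIQ2}. We include it because those papers use other formulations of the entropy condition.

\begin{lemma}\label{unique}
There is at most one source solution of mass $m$. It satisfies
\begin{equation}\label{marginal}
\wh U(t,\xi)=me^{-tA\xi\cdot\xi},\qquad\xi\in B^\perp .
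\end{equation}
\end{lemma}

\begin{proof}
Taking $\eta(\theta)=\pm\theta$ we see that $U$ is a distributional solution. Its Fourier transform satisfies $\partial_t\wh U=-(A\xi\cdot\xi)\wh U$ on $B^\perp$, which gives \eqref{marginal}. This settles the case $B=0$. If $B\neq0$, it shows that the marginal $\int U(t,x_1,x')dx_1$ is bounded in $x'$ and is the same for all source solutions of mass $m$. For $d=1$ the marginal is the number $m$.

Let $\mi w(x)=\int_{-\infty}^{x_1}w(y,x')dy$. If $w_0,\tilde w_0\in L^1\cap L^\infty$ are nonnegative and have bounded marginals, then
\begin{equation}\label{prim}
\mi w_0\geq\mi\tilde w_0\quad\Longrightarrow\quad\mi S_tw_0\geq\mi S_t\tilde w_0 .
\end{equation}
Indeed, mollification preserves the hypothesis, and $\mi$ is continuous from $L^1$ to $L^1_{loc}$. So it suffices to consider mollified data and the corresponding solutions $w,\tilde w$ of the equation with matrix $PAP+\eps I$. If $\Gamma_t$ is the heat kernel of this matrix, then $Y=\mi(w-\tilde w)$ is given by
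\[
Y(t)=\Gamma_t\ast Y(0)-\alpha|B|\int_0^t\Gamma_{t-s}\ast\big(f(w)-f(\tilde w)\big)(s)\,ds .
\]
Thus $Y$ is bounded and continuous on $[0,T]\times\rr^d$. It is a classical solution of $Y_t+b\,\partial_1Y=\dv((PAP+\eps I)\nabla Y)$, where $b=\alpha|B|\int_0^1f'(\tilde w+\theta(w-\tilde w))d\theta$ is bounded. The maximum principle gives $Y\geq0$.

Now let $U,\tilde U$ be source solutions of mass $m$, and let $s,\delta>0$. Define
\[
w_s(x)=\mathbf 1_{\{|x_1|<\delta\}}\Big(U(s,x)+\frac1{2\delta}\int_{|y|\geq\delta}U(s,y,x')dy\Big),
\]
and define $\tilde w_s$ from $\tilde U$ in the same way. These two functions have the same marginal and vanish for $|x_1|\geq\delta$. Hence $\mi w_s(x)\geq\mi\tilde w_s(x-2\delta e_1)$. Moreover, for fixed $t$,
\[
\|S_{t-s}w_s-U(t)\|_1\leq\|w_s-U(s)\|_1\leq2\int_{|x_1|\geq\delta}U(s)\to0\quad\text{as }s\to0,
\]
and likewise for $\tilde U$. By \eqref{prim}, $\mi U(t,x)\geq\mi\tilde U(t,x-2\delta e_1)$. Letting $\delta\to0$ and exchanging $U$ and $\tilde U$, we get $U=\tilde U$.
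\end{proof}

\subsection{Proof of the first part of Theorem \ref{asimp}}
We assume \eqref{T} and set
\[
u_\la(t,x)=\la^\gamma u(\la t,D_\la x).
\]
For $\psi\in C_b^2(\rr^d)$, equation \eqref{cd} becomes
\begin{equation}\label{rescal}
\frac d{dt}\int u_\la\psi=\int u_\la\,\mj_\la\psi+\int f(u_\la)\,\mg_\la\psi .
\end{equation}
The proof has four steps. Until Step IVb we suppose that $\varphi\geq0$.

\medskip
\textbf{Step I. Bounds for the rescaled solutions.} We have $\|u_\la(t)\|_1=m$. Since $\gamma(q-1)=1-\kappa\geq1-\bk$, Theorem \ref{decay} gives
\begin{equation}\label{sup}
\|u_\la(t)\|_\infty\leq Ct^{-\gamma},\qquad\|u_\la(t)\|_\infty^{q-1}\leq C\la^{1-\kappa}(1+\la t)^{\bk-1}\leq C\la^{\bk-\kappa}t^{\bk-1}.
\end{equation}
By Lemma \ref{consist}, the right hand side of \eqref{rescal} is at most $C[\psi](1+t^{-1/2})$ in absolute value. Thus
\begin{equation}\label{time}
\Big|\int\big(u_\la(t)-u_\la(s)\big)\psi\Big|\leq C[\psi]\big(|t-s|+|t-s|^{1/2}\big),\qquad s,t\geq0 .
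\end{equation}
We take $s=0$ and $\psi=\chi(\cdot/R)$, where $0\leq\chi\leq1$ is smooth, vanishes for $|x|\leq1$ and equals one for $|x|\geq2$. This yields
\begin{equation}\label{tail}
\int_{|x|>2R}u_\la(t)\leq\int_{|x|>R}\varphi+\frac{C(t+t^{1/2})}{R},\qquad R\geq1 .
\end{equation}

\medskip
\textbf{Step II. Compactness in $C([t_1,t_2],L^1(\rr^d))$.} Write $\dd_hw=w(\cdot+h)-w$. The following lemma is the second application of Theorem \ref{tool}.

\begin{lemma}\label{transl}
We have $\displaystyle\lim_{\delta\to0}\ \limsup_{\la\to\infty}\ \sup_{|h|\leq\delta}\|\dd_hu_\la(1)\|_1=0$.
\end{lemma}

\begin{proof}
By Theorem \ref{decay}, $\|u(\la/2)\|_\infty\leq H:=C_0\la^{-\gamma}$. Let $v(t)=u(\la/2+t)/H$. It solves \eqref{eq.v} with $a=C_0^{q-1}\la^{\kappa-1}$. Fix $k,\eps\in(0,1)$ and $N\geq1$. For $\la\geq1/\eps$ take
\[
T=\la/2,\qquad\tau=\eps\la,\qquad y=D_\la h .
\]

We first check that
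\begin{equation}\label{Z}
|D_\la\xi|\leq C_{\eps,N}\quad\text{for all }\xi\in Z_N .
\end{equation}
Since $|\xi|\leq(\eps\la)^{-1/2}$ on $Z_N$, we only have to bound $\la^\beta|\xi_1|$ in the convective case, where $\beta=\kappa=\bk$. The definition of $Z_N$ gives $|\omega(\xi)|\leq CN\eps^{-1}\la^{-\kappa}$. By $\Pi B=0$ and \eqref{Theta},
\[
|\omega(\Pi\xi)|=\Big|\int G(z)\big(\sin(\Pi z\cdot\xi)-\Pi z\cdot\xi\big)dz\Big|\leq2\Theta\big(\sqrt{\eps\la}\big)\leq C(\eps\la)^{-\kappa}.
\]
By \eqref{mono} we have $|B||\xi_1|\leq2|\omega(\xi)-\omega(\Pi\xi)|$, and \eqref{Z} follows.

Let $\eta_1(\theta)=(\theta-k)_+$ and $\eta_2(\theta)=\frac12(\theta-k)_+^2$, with fluxes $Q_1,Q_2$, and put
\[
\rho_i=\dd_y\eta_i(v),\qquad F_i=\dd_yQ_i(v).
\]
By Lemma \ref{pairs} and translation invariance, \eqref{hyp.1} and \eqref{hyp.2} hold with $M=C_k\la^\gamma$. By \eqref{V}, $MV\leq C_k\eps^{-\sigma}$. Let $\Sigma\subset[k,1]$ be the interval with endpoints $\max\{v(t,x),k\}$ and $\max\{v(t,x+y),k\}$. At the point $(t,x)$ we have
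\[
\rho_1F_2-F_1\rho_2=\frac12\int_\Sigma\int_\Sigma(\theta-\theta')\big(f'(\theta)-f'(\theta')\big)d\theta d\theta'\geq c_k|\Sigma|^4=c_k\rho_1^4 .
\]
The symbol of $\dd_y$ satisfies $|e^{iy\cdot\xi}-1|\leq C_{\eps,N}|h|$ on $Z_N$, by \eqref{Z}. So, by Plancherel's identity, the integral over $Z_N$ in \eqref{interaction} is at most $C_kC_{\eps,N}|h|^2T\la^\gamma$. Theorem \ref{tool} now gives
\[
\frac HT\int_0^T\!\!\int\rho_1^4\leq C_k\,\Xi,\qquad\Xi:=C_{\eps,N}|h|^2+\eps+\eps^{1-\sigma/2}N^{-1/2}.
\]
At each time the set $\{\rho_1\neq0\}$ has measure at most $2m/(kH)$. By H\"older's inequality, $\frac HT\int_0^T\!\int|\rho_1|\leq C_k\Xi^{1/4}$.

The $L^1$ contraction property shows that $\|\dd_yv(t)\|_1$ is nonincreasing. Writing $v=\eta_1(v)+\min\{v,k\}$, we obtain
\begin{align*}
\|\dd_hu_\la(1)\|_1=H\|\dd_yv(T)\|_1&\leq\frac HT\int_0^T\|\dd_yv(t)\|_1dt\\
&\leq C_k\Xi^{1/4}+2\sup_{1/2\leq t\leq1}\int\min\{u_\la(t),C_0k\}\,dx .
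\end{align*}
By \eqref{tail}, the last term tends to zero as $k\to0$, uniformly in $\la$. We conclude by choosing, in this order, $k$ small, $\eps$ small, $N$ large and $\delta$ small.
\end{proof}

Let $\la_n\to\infty$. Note that $u_\la(t,x)=t^{-\gamma}u_{\la t}(1,D_t^{-1}x)$. So Lemma \ref{transl}, \eqref{tail} and the Kolmogorov--Riesz theorem show that $\{u_{\la_n}(s_n)\}$ is relatively compact in $L^1(\rr^d)$ whenever $s_n\to t>0$. By \eqref{time} and the Arzel\`a--Ascoli theorem, along a subsequence $\int u_{\la_n}(t)\psi$ converges locally uniformly in $t$ for every $\psi\in C_c^\infty(\rr^d)$. These two facts give a function $U$ such that $u_{\la_n}(s_n)\to U(t)$ in $L^1(\rr^d)$ whenever $s_n\to t>0$. Hence
\begin{equation}\label{conv}
u_{\la_n}\to U\quad\text{in }C([t_1,t_2],L^1(\rr^d)),\qquad0<t_1<t_2<\infty .
\end{equation}
Moreover $0\leq U(t)\leq Ct^{-\gamma}$ and $\int U(t)=m$. We drop the index $n$.

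\medskip
\textbf{Step IIIa. The entropy inequality.} Let $\eta\in C^2(\rr)$ be convex. We may assume that $\eta(0)=Q(0)=0$. Put
\begin{align*}
W_\la(t,x,z)&=\la^{1/2}\big(u_\la(t,x+D_\la^{-1}z)-u_\la(t,x)\big),\\
b_\la(t,x,z)&=\int_0^1(1-\theta)\,\eta''\big(u_\la+\theta\la^{-1/2}W_\la\big)d\theta .
\end{align*}
Identities \eqref{entropy} and \eqref{mu} do not use the bound $v\leq1$, so they apply to $v=\la^\gamma u$. We rescale them and discard the part of $\mu_\eta$ that contains $G$. For $0\leq\phi\in C_c^\infty((0,\infty)\times\rr^d)$ we get
\begin{equation}\label{ent.la}
\iint\Big(\eta(u_\la)(\phi_t+\mj_\la\phi)+Q(u_\la)\mg_\la\phi\Big)dxdt\geq\iiint\phi\,b_\la W_\la^2\,J(z)dzdxdt .
\end{equation}
The left hand side passes to the limit by \eqref{sup}, \eqref{conv} and Lemma \ref{consist}.

Integrating the same identities with the entropy $\theta^2$ gives
\[
\int_{t_1}^\infty\!\!\iint W_\la^2\,J(z)dzdxdt\leq\|u_\la(t_1)\|_2^2\leq Ct_1^{-\gamma}.
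\]
Let $W$ be a weak limit point of $W_\la$ in this weighted $L^2$ space. We test with products of a smooth compactly supported function of $(t,x)$ and a bounded compactly supported function of $z$. Since $\la^{1/2}D_\la^{-1}\to P$, we find that $W(\cdot,\cdot,z)=z\cdot P\nabla U$ in distributions for almost every $z$ with $J(z)>0$. Such $z$ span $\rr^d$, so $P\nabla U\in L^2((t_1,\infty)\times\rr^d)$.

On ${\rm supp}\,\phi\times\rr^d$ the measure $J(z)dzdxdt$ is finite, and the functions $b_\la$ are uniformly bounded and converge in measure to $\eta''(U)/2$. Hence $(\phi b_\la)^{1/2}W_\la$ converges weakly to $(\phi\eta''(U)/2)^{1/2}\,z\cdot P\nabla U$. The lower limit of the right hand side of \eqref{ent.la} is therefore at least
\[
\frac12\iiint\phi\,\eta''(U)(z\cdot P\nabla U)^2J(z)dzdxdt=\iint\phi\,\eta''(U)\,AP\nabla U\cdot P\nabla U\,dxdt .
\]
This proves \eqref{ent.sol}.

\medskip
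\textbf{Step IIIb. The initial datum.} For $\psi\in C_b^2(\rr^d)$ we have $\int u_\la(0)\psi\to m\psi(0)$. So \eqref{time} gives
\[
\Big|\int U(t)\psi-m\psi(0)\Big|\leq C[\psi](t+t^{1/2}).
\]
Since $U(t)$ is nonnegative with mass $m$, the convergence $\int U(t)\psi\to m\psi(0)$ extends to all $\psi\in C_b(\rr^d)$. Thus $U$ is a source solution. By Lemma \ref{unique} it is the only one, $U=U_m$, and the whole family $u_\la$ converges.

From $(u_\la)_{\la'}=u_{\la\la'}$ we see that $U_m$ is self-similar. Using ordered data we see that $U_m\leq U_{m'}$ for $0\leq m\leq m'$. Consequently, for all $m,m'\geq0$ and $t>0$,
\begin{equation}\label{order}
\|U_m(t)-U_{m'}(t)\|_1=|m-m'|,\qquad\int\min\{U_m(t),U_{m'}(t)\}=\min\{m,m'\}.
\end{equation}
Problem \eqref{limit} depends on $G$ only through $B$, and a compactly supported kernel with first moment $B$ satisfies \eqref{T}. So $U_m$ exists and has these properties even if the given $G$ does not satisfy \eqref{T}.

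\medskip
\textbf{Step IVa. The asymptotic behaviour for $p<\infty$.} By self-similarity,
\begin{equation}\label{scale}
\la^{\gamma(1-\frac1p)}\|u(\la)-U_m(\la)\|_p=\|u_\la(1)-U_m(1)\|_p,\qquad1\leq p\leq\infty .
\end{equation}
We have just shown that this tends to zero for $p=1$. The case $1<p<\infty$ follows by interpolation with the uniform bound of Theorem \ref{decay}.

\medskip
\textbf{Step IVb. Data that change sign.} Write $u=u_+-u_-$. The masses $m_\pm(t)=\|u_\pm(t)\|_1$ decrease to limits $m_\pm$, and $m_+-m_-=m$. Fix $T>0$, and let $v^\pm$ be the solutions of the equation in \eqref{cd} for $t\geq T$ with $v^\pm(T)=u_\pm(T)$. By comparison $u_\pm\leq v^\pm$, so
\[
\|v^\pm(t)-u_\pm(t)\|_1=m_\pm(T)-m_\pm(t)\leq m_\pm(T)-m_\pm .
\]
By Step IVa, $\|v^\pm(t)-U_{m_\pm(T)}(t-T)\|_1\to0$ as $t\to\infty$. The time shift can be removed, because for every $m'$
\[
\|U_{m'}(t-T)-U_{m'}(t)\|_1=\|U_{m'}(1-T/t)-U_{m'}(1)\|_1\to0 .
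\]
Using \eqref{order}, and letting first $t\to\infty$ and then $T\to\infty$, we obtain $\|u_\pm(t)-U_{m_\pm}(t)\|_1\to0$. But $\min\{u_+,u_-\}=0$, so the second identity in \eqref{order} forces $\min\{m_+,m_-\}=0$. Hence $U_{m_+}-U_{m_-}=U_m$, and \eqref{lim.t} holds for $p=1$. Interpolation again gives every $p<\infty$.

\medskip
\textbf{Step IVc. Uniform convergence.} Suppose that we are not in the convective case, so that $\gamma=d/2$ and $D_\la=\la^{1/2}I$. For $0<\delta<1/2$, Duhamel's formula reads
\[
u(\la)=\pi_{\delta\la}\ast u((1-\delta)\la)+\int_0^{\delta\la}(L_G\pi_s)\ast f(u(\la-s))\,ds .
\]
By Theorem \ref{decay}, $\|f(u(t))\|_\infty\leq C\la^{-d/2+\bk-1}$ for $t\geq\la/2$. Lemma \ref{kernel} then gives
\[
\la^{d/2}\big\|u(\la)-E_{\delta\la}\ast u((1-\delta)\la)\big\|_\infty\leq C\big(e^{-c\delta\la}+\delta^{1-\bk}\big).
\]
Thus $u_\la(1)$ differs by at most this amount from a function with Lipschitz constant $C\delta^{-1/2}$. If $\zeta_\delta$ is a standard mollifier supported in $\{|x|\leq\delta\}$, it follows that
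\[
\limsup_{\la\to\infty}\|u_\la(1)-\zeta_\delta\ast u_\la(1)\|_\infty\leq C\big(\delta^{1/2}+\delta^{1-\bk}\big).
\]
Since $u_\la(1)\to U_m(1)$ in $L^1(\rr^d)$, the same bound holds for $U_m(1)-\zeta_\delta\ast U_m(1)$, and $\zeta_\delta\ast(u_\la(1)-U_m(1))\to0$ uniformly. Letting $\delta\to0$ we get $\|u_\la(1)-U_m(1)\|_\infty\to0$. In view of \eqref{scale}, the first part of the theorem is proved.

\subsection{Proof of the second part of Theorem \ref{asimp}}
We may assume $\Pi\neq0$. By the hypothesis and self-similarity, $u_\la\to U_m$ in $C([1,2],L^1(\rr^d))$. Theorem \ref{decay} does not require \eqref{T}, so the functions $u_\la$ are uniformly bounded for $t\geq1$. Hence $f(u_\la)\to f(U_m)$ in the same space.

For $\xi\in B^\perp$ we have $D_\la^{-1}\xi=\la^{-1/2}\xi$. Taking $\psi=e^{-ix\cdot\xi}$ in \eqref{rescal} we obtain
\begin{multline*}
\la^\kappa\big(1-\wh G(\la^{-1/2}\xi)\big)\int_1^2\wh{f(u_\la)}(t,\xi)\,dt\\
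=\wh u_\la(1,\xi)-\wh u_\la(2,\xi)-\la j(\la^{-1/2}\xi)\int_1^2\wh u_\la(t,\xi)\,dt .
\end{multline*}
We have $\la j(\la^{-1/2}\xi)\to A\xi\cdot\xi$ locally uniformly. By \eqref{marginal}, the right hand side tends to zero locally uniformly on $B^\perp$. The integral on the left converges uniformly to $\int_1^2\wh{f(U_m)}(t,\xi)dt$. This function is continuous, and it is nonzero at $\xi=0$ because $U_m$ has one sign and $m\neq0$. Taking real parts after dividing by the integral, we find $\delta>0$ such that
\[
\la^\kappa\int G(z)\big(1-\cos(\la^{-1/2}\,\Pi z\cdot\xi)\big)dz\to0\quad\text{uniformly for }\xi\in B^\perp,\ |\xi|\leq\delta .
\]
The average of $1-\cos(y\cdot\xi)$ over this ball is a continuous function of $y\in B^\perp$. It is positive for $y\neq0$ and tends to one at infinity, so it has a positive lower bound on $\{|y|\geq1\}$. Averaging in $\xi$ we conclude that
\[
\la^\kappa\int_{|\Pi z|>\la^{1/2}}G(z)\,dz\to0,
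\]
which is \eqref{T}. This ends the proof of Theorem \ref{asimp}. \qed

\begin{thebibliography}{99}

\bibitem{Carpio} A. Carpio, Large time behaviour in convection-diffusion equations, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 23 (1996), 551--574.

\bibitem{CIP} C. M. Cazacu, L. I. Ignat and A. F. Pazoto, On the asymptotic behavior of a subcritical convection-diffusion equation with nonlocal diffusion, \emph{Nonlinearity} 30 (2017); arXiv:1506.04418.

\bibitem{CK} G.-Q. Chen and K. H. Karlsen, $L^1$-framework for continuous dependence and error estimates for quasilinear anisotropic degenerate parabolic equations, \emph{Trans. Amer. Math. Soc.} 358 (2006), 937--963.

\bibitem{CP} G.-Q. Chen and B. Perthame, Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 645--668.

\bibitem{CDH} G. M. Coclite, N. De Nitti and K. Huang, Singular limit for a class of nonlocal conservation laws via compensated compactness, arXiv:2511.15631.

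\bibitem{DIQ} N. De Nitti, L. I. Ignat and F. Quir\'os, Convection--diffusion equations with non-integrable initial data, arXiv:2611.22679.

\bibitem{EIQ1} J. Endal, L. I. Ignat and F. Quir\'os, Large-time behaviour for anisotropic stable nonlocal diffusion problems with convection, \emph{J. Math. Pures Appl.} 179 (2023); arXiv:2207.01874.

\bibitem{EIQ2} J. Endal, L. I. Ignat and F. Quir\'os, Heat equations with fast convection: source-type solutions and large-time behaviour, arXiv:2303.01908.

\bibitem{EVZ1} M. Escobedo, J. L. V\'azquez and E. Zuazua, Asymptotic behaviour and source-type solutions for a diffusion-convection equation, \emph{Arch. Rational Mech. Anal.} 124 (1993), 43--65.

\bibitem{EVZ2} M. Escobedo, J. L. V\'azquez and E. Zuazua, A diffusion-convection equation in several space dimensions, \emph{Indiana Univ. Math. J.} 42 (1993), 1413--1440.

\bibitem{EZ} M. Escobedo and E. Zuazua, Large time behavior for convection-diffusion equations in $\rr^N$, \emph{J. Funct. Anal.} 100 (1991), 119--161.

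\bibitem{GP} F. Golse and B. Perthame, Optimal regularizing effect for scalar conservation laws, \emph{Rev. Mat. Iberoam.} 29 (2013); arXiv:1112.2309.

\bibitem{II} L. I. Ignat and T. I. Ignat, Long-time behavior for a nonlocal convection diffusion equation, \emph{J. Math. Anal. Appl.} 455 (2017); arXiv:1609.03800.

\bibitem{IIS} L. I. Ignat, T. I. Ignat and D. Stancu-Dumitru, A compactness tool for the analysis of nonlocal evolution equations, \emph{SIAM J. Math. Anal.} 47 (2015); arXiv:1301.6019.

\bibitem{IR} L. I. Ignat and J. D. Rossi, A nonlocal convection-diffusion equation, \emph{J. Funct. Anal.} 251 (2007), 399--437.

\bibitem{IS} L. I. Ignat and D. Stan, Asymptotic behaviour of solutions to fractional diffusion-convection equations, \emph{J. Lond. Math. Soc.} 97 (2018); arXiv:1703.02908.

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, \emph{J. Amer. Math. Soc.} 7 (1994), 169--191.

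\bibitem{SW} R. L. Schilling and J. Wang, On the coupling property of L\'evy processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011), 1147--1159.

\bibitem{SS} D. Serre and L. Silvestre, Multi-dimensional Burgers equation with unbounded initial data: well-posedness and dispersive estimates, \emph{Arch. Ration. Mech. Anal.} 234 (2019); arXiv:1808.07467.

\bibitem{Tartar} L. Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear analysis and mechanics: Heriot-Watt Symposium, Vol. IV}, Pitman, 1979, 136--212.

\end{thebibliography}

\end{document}
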